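\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem~\ref*{thm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\nab}{\nabla}

\begin{document}
\title{Riemannian $r$-th order recurrent spaces\\ via the Ricci identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
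\maketitle

\begin{abstract}
We give a short, self-contained proof of Senovilla's theorem that a connected
Riemannian manifold of dimension $n\ge3$ satisfying $\nab^r\RR=t\otimes\RR$
is locally symmetric unless it is locally a flat extension of a surface. In
particular, it is locally symmetric if its local holonomy is irreducible. The
Ricci identity reduces the main step, for every $r$, to a computation with at
most two derivatives of the Ricci tensor at a single point.
\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $n\ge3$,
$\nab$ is its Levi-Civita connection, $\RR$ is its curvature, and all tensor
fields are smooth. One says that $(M,g)$ is \emph{$r$-th order recurrent}
when there is a covariant tensor field $t$ of rank $r\ge1$ with
\begin{equation}\label{eq:def}
 \nab^r\RR=t\otimes\RR .
\end{equation}
Both $t$ and $\RR$ are allowed to have zeros.

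For $t=0$, equation \eqref{eq:def} forces $\nab\RR=0$, by work of Nomizu and
Ozeki \cite{nomizu} and Tanno \cite{tanno}. The orders $r=1$ and $r=2$ were
investigated by Walker \cite{walker} and Roter \cite{roter}, among others.
Kaigorodov \cite{kaigorodov} and Senovilla \cite{linear} developed a theory
of general linear differential conditions on the curvature, in any signature.
Building on it, Senovilla recently settled the Riemannian case of
\eqref{eq:def} for all orders \cite[Theorem 5.3]{senovilla}:

\begin{maintheorem}
If $(M,g)$ satisfies \eqref{eq:def} for some $r\ge1$ and its local holonomy
group is irreducible at every point, then $\nab\RR=0$.
\end{maintheorem}

He also showed that, with no hypothesis on the holonomy, either $\nab\RR=0$
or $M$ is isometric to a product $\Sigma^2\times\mathbb R^{n-2}$ near each
non-flat point \cite[Theorem 5.4]{senovilla}. The full statement is Theorem
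\ref{thm:structure} below. The purpose of this note is to give a simpler
proof of both theorems.

The proof in \cite{senovilla}, which is the only earlier one known to us, has
three stages. First, the classification in \cite{linear} shows that the
curvature is supported on a plane field $\LL$ wherever $\nab^r\RR\neq0$.
Second, the splitting tensors $C_U\colon\LL\to\LL$ are shown to be nilpotent.
Third, they are shown to vanish. The third stage takes up most of that paper.
It uses the adapted frame of Van Hook \cite{vanhook}, solves a recursion for
certain components of $\nab^k\RR$, analyses the complex poles of a rational
solution of a Jacobi equation, and ends with the computation of a residue.

Here the third stage is replaced by one pointwise observation, Lemma
\ref{lem:conformal}. Contracting two derivative slots with the area element
of $\LL$ amounts to applying an infinitesimal rotation of $\LL$. Doing so
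repeatedly in $\nab^r\Ric$ leaves a power of this rotation acting on
$\nab\Ric$ or $\nab^2\Ric$, according to the parity of $r$. A skew-adjoint
operator has the same kernel as its powers, and it follows that $|C_UX|$ is
constant on the unit circle of $\LL$. A singular map with this property is
zero.

The same device shortens the first stage, so that no classification is
needed. For the second stage we keep Senovilla's argument, and we prove it in
full. The appendix contains a short proof of the case $t=0$. Thus we rely
only on textbook facts, chiefly the Bianchi and Ricci identities and the
local de Rham theorem.

The device itself has precedents. Iterated commutators of covariant
derivatives acting on $\RR$ define Kaigorodov's $\frac1{2p}$-symmetric spaces
\cite{kaigorodov}, which enter the classification through
\cite[Theorem 3]{linear}. Iterated curvature actions are evaluated on a
repeated pair of vectors in \cite{szancer}. Closest to our Lemma
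\ref{lem:ricci} is an argument of Kath and Nagy \cite[Lemma 2.1]{kathnagy},
who lower the order of derivatives of a second fundamental form two at a
time, by antisymmetrisation and positivity. Our contribution is to apply such
a descent to the splitting tensor.

\section{The iterated Ricci identity}

We identify bivectors with skew-adjoint endomorphisms by
$(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$, and put $\langle A,B\rangle=-\frac12\tr(AB)$.
The curvature is then the self-adjoint operator on $\Lambda^2TM$ given by
\[
 \RR(X\wedge Y)=\RR(X,Y)=[\nab_X,\nab_Y]-\nab_{[X,Y]} .
\]
Each covariant derivative adds a slot on the left.

A bivector $A\in\Lambda^2T_pM$ acts on the tensors at $p$ in two ways. The
first is the derivation $D_A$ which generates the action of the rotations
$\exp(\theta A)$. On covariant tensors,
\[
 (D_AS)(X_1,\dots,X_m)=-\sum_iS(X_1,\dots,AX_i,\dots,X_m),
\]
and on bivectors $D_AB=[A,B]$. The second is the contraction $\iota_A$ with
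the first two slots, which is linear in $A$ and is given by
\[
 \iota_{X\wedge Y}S=S(X,Y,\dots)-S(Y,X,\dots).
\]
The Leibniz rule gives $D_A\iota_B=\iota_BD_A+\iota_{[A,B]}$, so
\emph{$D_A$ commutes with $\iota_A$}. In this notation the Ricci identity for
a tensor field $T$ reads
\begin{equation}\label{eq:ricci}
 \iota_A\nab^2T=D_{\RR(A)}T .
\end{equation}

\begin{lemma}\label{lem:ricci}
Let $A\in\Lambda^2T_pM$ and $k\ge0$.
\begin{enumerate}
\item[(i)] If $\RR(A)=\lambda A$, then
 $\iota_A^k\nab^{2k}T=\lambda^kD_A^kT$ at $p$, for every tensor field $T$.
\item[(ii)] If $S$ is a tensor at $p$ and $D_A^kS=0$, then $D_AS=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge1$, apply \eqref{eq:ricci} to the field $\nab^{2k-2}T$. At $p$ this
gives
\[
 \iota_A^k\nab^{2k}T=\lambda\,\iota_A^{k-1}D_A\nab^{2k-2}T
 =\lambda\,D_A\,\iota_A^{k-1}\nab^{2k-2}T ,
\]
and (i) follows by induction. Item (ii) holds because $D_A$ is skew-adjoint
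for a positive definite inner product, hence diagonalisable over $\mathbb C$.
\end{proof}

We also record a standard identity. Let $U$ be a vector field with
$\RR(U,\cdot)=0$. Then $(\nab_X\RR)(U,Y)=-\RR(\nab_XU,Y)$, so the second
Bianchi identity becomes
\begin{equation}\label{eq:bianchi}
 (\nab_U\RR)(X,Y)=-\RR(\nab_XU,Y)-\RR(X,\nab_YU).
\end{equation}

\section{Reduction to conullity two}\label{sec:reduction}

In this section and the next, \eqref{eq:def} is assumed to hold with $r\ge2$,
and $\U$ denotes the open set
\[
 \U:=\{\nab^r\RR\neq0\}=\{t\neq0\}\cap\{\RR\neq0\}.
\]
We first show that $M$ is semi-symmetric. The proof begins with an identity
of Walker \cite{walker} and the use made of it by Kaigorodov, see
\cite[Lemma 3]{linear}.

\begin{lemma}\label{lem:semi}
If $A\in\Lambda^2T_pM$ and $\RR(A)=\lambda A$ with $\lambda\neq0$, then
$D_A\RR=0$ at $p$.
\end{lemma}

\begin{proof}
Let $Q$ be the antisymmetrisation of $\nab^2\RR$ in its two derivative slots,
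so that $\iota_BQ=D_{\RR(B)}\RR$. We regard $Q$ as a trilinear form on
bivectors,
\[
 Q(B,B',B'')=\big\langle(D_{\RR(B)}\RR)(B'),B''\big\rangle .
\]
For $E=\RR(B)$ we have
$(D_E\RR)(B)=[E,\RR(B)]-\RR([E,B])=-\RR([E,B])$, and therefore
\[
 Q(B,B,B)=-\langle[E,B],E\rangle=0 .
\]
So the totally symmetric part of $Q$ vanishes on $M$, and the covariant
derivatives of $Q$ inherit this property. Now fix $X_1,\dots,X_{r-2}$ at any
point. By \eqref{eq:def},
\[
 (\nab^{r-2}Q)(X_1,\dots,X_{r-2};B,B',B'')=b(B)\,\langle\RR(B'),B''\rangle ,
\]
where $b(B):=\iota_B\big(t(X_1,\dots,X_{r-2},\cdot,\cdot)\big)$. Hence
$b(B)\langle\RR(B),B\rangle=0$ for all $B$. One of these two polynomial
factors must vanish identically, so $b=0$ or $\RR=0$ at that point. In both
cases the right-hand side above is zero. Thus $\nab^{r-2}Q=0$ on $M$.

In particular $\nab^{2r}Q=0$, and Lemma \ref{lem:ricci} gives $D_AQ=0$ at
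$p$. Then
\[
 0=\iota_AD_AQ=D_A\iota_AQ=\lambda D_A^2\RR ,
\]
and $D_A\RR=0$ by Lemma \ref{lem:ricci}(ii).
\end{proof}

\begin{proposition}\label{prop:reduction}
At each $p\in\U$ there are orthonormal vectors $e_1,e_2$ and a number
$K\neq0$ such that
\begin{equation}\label{eq:rankone}
 \RR=K\langle F,\cdot\,\rangle F,\qquad F=e_1\wedge e_2 .
\end{equation}
Moreover, $t(\cdot,\dots,\cdot,U)=0$ whenever $U$ is orthogonal to $e_1$ and
$e_2$.
\end{proposition}

\begin{proof}
Take any $X_1,\dots,X_{r-1}\in T_pM$ for which
$\omega:=t(X_1,\dots,X_{r-1},\cdot)$ is not zero, and let $e_1$ be a unit
normal to $\ker\omega$. The second Bianchi identity, differentiated $r-1$
times, gives
\[
 \omega(X)\RR(Y,Z)+\omega(Y)\RR(Z,X)+\omega(Z)\RR(X,Y)=0 .
\]
Taking $X=e_1$, we get $\RR(Y,Z)=0$ for all $Y,Z\perp e_1$. As $\RR$ is
self-adjoint, this means that $\im\RR\subset e_1\wedge T_pM$. Since
$\RR\neq0$, it therefore has an eigenvector $F=e_1\wedge e_2$ with eigenvalue
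$K\neq0$, where $e_2\perp e_1$ is a unit vector.

By Lemma \ref{lem:semi}, $\RR$ is invariant under the rotations
$\exp(\theta F)$, one of which takes $e_1$ to $e_2$. Consequently
\[
 \im\RR\subset(e_1\wedge T_pM)\cap(e_2\wedge T_pM)=\mathbb RF ,
\]
which is \eqref{eq:rankone}. The plane of $F$ is determined by $\RR$ alone,
and we have seen that it contains the normal to $\ker\omega$ for every
non-zero $\omega$ as above. This proves the last assertion.
\end{proof}

Let $\LL$ be the plane spanned by $e_1,e_2$, let $\N:=\LL^\perp$, and write
$X^\LL$ for the orthogonal projection of $X$ to $\LL$. By \eqref{eq:rankone},
$\RR(U,\cdot)=0$ for $U\in\N$, and the Ricci endomorphism is
\[
 \rho X=KX^\LL .
\]
Hence $\LL=\im\rho$ and $\N=\ker\rho$ are smooth distributions on $\U$, the
function $K$ is half the scalar curvature, and $F$ can be chosen smoothly
near each point. Taking traces in \eqref{eq:def} we obtain
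\begin{equation}\label{eq:traces}
 \nab^r\Ric=t\otimes\Ric,\qquad \nab^rK=K\,t .
\end{equation}

\section{The splitting tensor}

\begin{definition}
For $p\in\U$ and $U\in\N_p$, the \emph{splitting tensor}
$C_U\colon\LL_p\to\LL_p$ is given by $C_UX:=-(\nab_XU)^\LL$. Here $U$ is
extended to a local section of $\N$; the result does not depend on the
extension.
\end{definition}

The following lemma is the main step. For $r=2$, the second-order computation
in its proof is the Ricci-tensor version of \cite[Lemma 3.7]{senovilla}.

\begin{lemma}[Conformality]\label{lem:conformal}
For $p\in\U$ and $U\in\N_p$, the length $|C_UX|$ is the same for all unit
vectors $X\in\LL_p$.
\end{lemma}

\begin{proof}
Write $r=2k+j$ with $j\in\{1,2\}$, and consider the tensor
\[
 S:=(\nab^j\Ric)(\cdot,\dots,\cdot,U)
\]
at $p$. Since $\RR(F)=KF$, Lemma \ref{lem:ricci}(i) and \eqref{eq:traces}
give
\[
 K^kD_F^k\,\nab^j\Ric=\iota_F^k\nab^r\Ric=(\iota_F^kt)\otimes\Ric .
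\]
Insert $U$ in the last slot. This annihilates the right-hand side, and it
commutes with $D_F$ because $FU=0$. Thus $D_F^kS=0$, and $D_FS=0$ by Lemma
\ref{lem:ricci}(ii). In other words, \emph{$S$ is invariant under the
rotations $\exp(\theta F)$ of $\LL_p$}.

To compute $S$, extend $U$ to a section of $\N$ and differentiate $\rho U=0$
covariantly along the geodesic with initial velocity $X\in\LL_p$:
\[
 \rho'U+\rho U'=0,\qquad \rho''U+2\rho'U'+\rho U''=0 .
\]
At $p$ the first equation says that $\rho'U=KC_UX$. As $\rho$ and $\rho'$ are
self-adjoint, the second gives
$g(\rho''U,U)=-2g(U',\rho'U)=2K|C_UX|^2$. Therefore
\[
\begin{aligned}
 |S(X,\cdot)|^2&=K^2\,|C_UX|^2 &&\text{if } j=1,\\
 S(X,X,U)&=2K\,|C_UX|^2 &&\text{if } j=2 .
\end{aligned}
\]
The rotations $\exp(\theta F)$ fix $U$, so in both cases the left-hand side
is unchanged when $X$ is rotated in $\LL_p$.
\end{proof}

The next lemma and its polynomial argument are due to Senovilla
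\cite[Lemmas 2.2 and 2.4]{senovilla}. The differential equations on which it
rests are classical, see for instance \cite[Section 3]{floritziller}; we
derive them as well.

\begin{lemma}\label{lem:singular}
For $p\in\U$ and $U\in\N_p$ one has $\nab_UF=0$ and $\det C_U=0$.
\end{lemma}

\begin{proof}
Computing $(\nab_U\RR)(F)$ first from \eqref{eq:rankone} and then from
\eqref{eq:bianchi}, we find
\[
 U(K)F+K\nab_UF=\RR(C_Ue_1,e_2)+\RR(e_1,C_Ue_2)=K(\tr C_U)F .
\]
Since $\nab_UF\perp F$, this gives
\begin{equation}\label{eq:K}
 \nab_UF=0,\qquad U(K)=K\tr C_U .
\end{equation}
So differentiation in the directions of $\N$ preserves $\LL$ and $\N$. In
particular, $\N$ is integrable with totally geodesic leaves.

We may assume $U\neq0$. Let $\gamma(s)$ be a short geodesic with
$\gamma'(0)=U$. It is tangent to $\N$, so its velocity extends to a local
section of $\N$, again called $U$. Put $C(s):=C_{\gamma'(s)}$, and let $X$ be
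a local section of $\LL$ which is parallel along $\gamma$. On $\gamma$ we have
$\nab_UU=0$ and $[U,X]^\LL=CX$, whence
\[
 0=\big(\RR(U,X)U\big)^\LL
 =-\nab_U(C_UX)+C_{\nab_UU}X+C_U[U,X]^\LL=-C'X+C^2X .
\]
Thus $C(s)=C_0(I-sC_0)^{-1}$ in a parallel frame, where $C_0=C(0)$. The
polynomial
\[
 q(s):=\det(I-sC_0)=1-s\tr C_0+s^2\det C_0
\]
then satisfies $q'=-q\tr C$. By \eqref{eq:K}, the product $Kq$ is a non-zero
constant along $\gamma$.

On the other hand, \eqref{eq:traces} and Proposition \ref{prop:reduction}
give
\[
 \frac{d^rK}{ds^r}=K\,t(\gamma',\dots,\gamma')=0 ,
\]
so $K$ is also a polynomial in $s$. Hence $q$ is constant, and $\det C_0=0$.
\end{proof}

\section{Proof of the main results}

Away from $\overline\U$ we shall use the theorem of Nomizu, Ozeki and Tanno,
which is proved in Appendix \ref{app:tanno}.

\begin{lemma}[\cite{nomizu,tanno}]\label{lem:tanno}
On any Riemannian manifold, complete or not, $\nab^r\RR=0$ for some $r\ge1$
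implies $\nab\RR=0$.
\end{lemma}

On $\U$, the two lemmas of the previous section combine as follows.

\begin{proposition}\label{prop:parallel}
If \eqref{eq:def} holds with $r\ge2$, then $\LL$, $\N$ and $F$ are parallel
on $\U$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:singular}, each $C_U$ annihilates some unit vector of
$\LL$. By Lemma \ref{lem:conformal} it annihilates all of them. So $\nab_X$
preserves $\N$ for $X\in\LL$, and by Lemma \ref{lem:singular} it does so for
$X\in\N$ too. Hence $\N$ is parallel, and so are $\LL=\N^\perp$ and its unit
area element $F$.
\end{proof}

The order $r=1$ needs no separate treatment, because $\nab\RR=t\otimes\RR$
implies
\begin{equation}\label{eq:r1}
 \nab^2\RR=(\nab t+t\otimes t)\otimes\RR .
\end{equation}

\begin{theorem}[Senovilla]\label{thm:main}
If $(M,g)$ satisfies \eqref{eq:def} for some $r\ge1$ and its local holonomy
group is irreducible at every point, then $\nab\RR=0$.
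\end{theorem}

\begin{proof}
By \eqref{eq:r1} we may assume $r\ge2$. By Proposition \ref{prop:parallel},
the local holonomy group at a point $p\in\U$ would preserve the plane
$\LL_p$, which is a proper subspace since $n\ge3$. So $\U$ is empty, that is,
$\nab^r\RR=0$, and Lemma \ref{lem:tanno} applies.
\end{proof}

\begin{theorem}[Senovilla]\label{thm:structure}
Suppose that $(M,g)$ satisfies \eqref{eq:def} for some $r\ge1$ and is not
locally symmetric. Then:
\begin{enumerate}
\item[(a)] $\nab\RR$ vanishes on the interior of $\{t=0\}$;
\item[(b)] at every point of $M$, the operator $\RR$ has rank zero or one;
\item[(c)] every point with $\RR\neq0$ has a neighbourhood isometric to an
 open subset of a product $\Sigma^2\times\mathbb R^{n-2}$. The Gaussian
 curvature $K$ of $\Sigma^2$ has $\nab^rK\neq0$ wherever $t\neq0$ and
 $\RR\neq0$, and it is constant on each non-flat component of the interior of
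 $\{t=0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (a) is Lemma \ref{lem:tanno}. Item (b) and the product structure do not
involve $t$, so in proving them we may assume $r\ge2$, by \eqref{eq:r1}.

On $M':=\{\RR\neq0\}$ consider the tensor $\hat\RR:=\RR/|\RR|$. It is parallel
on $\U$ by \eqref{eq:rankone} and Proposition \ref{prop:parallel}, and on
$M'\setminus\overline\U$ by Lemma \ref{lem:tanno}. The union of these two
open sets is dense in $M'$, so $\hat\RR$ is parallel on $M'$.

Every component $W$ of $M'$ meets $\U$. Indeed, otherwise $\nab\RR=0$ on $W$
by Lemma \ref{lem:tanno}, so $|\RR|$ is a positive constant on $\overline W$.
Then $\overline W\subset M'$, so $W$ is both open and closed, and $M=W$ is
locally symmetric, contrary to the hypothesis.

Being parallel, $\hat\RR$ therefore has rank one on all of $M'$, which proves
(b). For the same reason, $\{X:\hat\RR(X,\cdot)=0\}$ is a parallel
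distribution of codimension two on $M'$. The local de Rham theorem now splits
$M'$ locally into a surface and a factor tangent to this distribution, and
the latter factor is flat.

Finally, return to the given $r$ and $t$. The Gaussian curvature $K$ is half
the scalar curvature of $M$, so \eqref{eq:def} gives $\nab^rK=Kt$ on $M'$.
Together with (a), this yields the remaining assertions of (c).
\end{proof}

\begin{remark}
Neither of the two properties of $C_U$ suffices alone to split a manifold of
conullity two. On a non-flat cone $ds^2+s^2h$ over a surface,
$C_{\partial_s}=-I/s$ is conformal and invertible, while the locally
irreducible metrics of \cite{vanhook} have non-zero nilpotent splitting
tensors. Recurrence excludes the former through the derivatives along $\N$,
and the latter through the commutators of derivatives along $\LL$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:tanno}}\label{app:tanno}

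As in the classical proofs \cite{nomizu,tanno} (see also the appendices of
\cite{linear}), we use the gradient of a squared norm. The argument is
arranged so that no decomposition into irreducible factors is required.

\begin{proof}[Proof of Lemma \ref{lem:tanno}]
It suffices to show that, for $T=\nab^k\RR$ with $k\ge0$, the equation
$\nab^2T=0$ implies $\nab T=0$. Put $Z:=\frac12\grad|T|^2$ and $HX:=\nab_XZ$.
Since $\nab^2T=0$,
\[
 g(Z,Y)=\langle\nab_YT,T\rangle,\qquad
 g(HX,Y)=\langle\nab_XT,\nab_YT\rangle .
\]
So $H$ is self-adjoint, positive semidefinite and parallel. In particular
$\nab^2Z=0$. This gives $\RR(\cdot,\cdot)Z=0$, or equivalently
$\RR(Z,\cdot)=0$.

For a covariant tensor field $S$ with values in $\Lambda^2TM$, such as
$\nab^i\RR$, set
\[
 (\mathcal HS)(X_1,\dots,X_m):=\sum_aS(X_1,\dots,HX_a,\dots,X_m).
\]
The operator $\mathcal H$ is parallel. It is also positive semidefinite, as
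one sees in an orthonormal eigenbasis of $H$. Equation \eqref{eq:bianchi}
says that $\nab_Z\RR=-\mathcal H\RR$. Suppose that $\nab_ZS=-\mathcal HS$ for
some $S$. Differentiating in the direction $X$ gives
\[
 (\nab^2S)(X,Z;\,\cdot\,)=-\nab_{HX}S-\mathcal H(\nab_XS)
 =-(\mathcal H\nab S)(X;\,\cdot\,).
\]
On the left, $X$ and $Z$ may be interchanged because $\RR(Z,X)=0$. Hence
$\nab_Z\nab S=-\mathcal H\nab S$. By induction $\nab_ZT=-\mathcal HT$, and so
\[
 |Z|^2=\langle\nab_ZT,T\rangle=-\langle\mathcal HT,T\rangle\le0 .
\]
Thus $Z$ vanishes identically. Then $H=0$, and $|\nab_XT|^2=g(HX,X)=0$ for
every $X$.
\end{proof}

\end{document}
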